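\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Optimal Multiphase Sampling Designs: An Index Rule for Any Number of Phases and a Formula for the Best Possible Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multiphase study, measurements are taken in a fixed order, and after each one a subsample of participants is carried forward. With two phases, the optimal sampling probabilities follow Neyman's square root rule. We solve the design problem for any number of phases, allowing arbitrary dependence among the measurements and allowing costs and probabilities to depend on each participant's full history. We answer three questions: who should be carried forward, how much precision can a given budget buy, and can a fully sequential scheme do better? The unique optimal design makes the probability of reaching a phase proportional to the square root of the running minimum of a Gittins index. With budget $B$, its standard error for the mean of an outcome with variance $\sigma^2$ is $\sigma B^{-1/2}\int_0^\infty\{dR^2(t)/dt\}^{1/2}dt$, where $R^2(t)$ is the largest proportion of variance that a stopping rule can explain at expected cost $t$. No sequential scheme or estimator improves on this in the local asymptotic minimax sense. A single procedure, which uses no model, attains it whenever the outcome has slightly more than two moments. In a three-phase example, the gain over natural extensions of the two-phase rule is unbounded.
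\end{abstract}

\section{Introduction}

Multiphase designs are used when the outcome of interest is expensive and cheaper measurements predict it. For example, a prevalence survey may give a questionnaire to everyone, a cognitive test to a subsample, a clinical examination to a smaller subsample, and imaging to a few. In a clinical trial, the phases may be baseline assessment, short-term visits, and adjudication of the primary outcome. After each phase the investigator chooses who continues, with probabilities that may depend on the data collected so far.

Efficient estimation under a given design is well understood \citep{rrz,holcroft}. The choice of design has mostly been studied for two phases, beginning with \citet{neyman}; see, e.g., \citet{reilly}, \citet{gilbert}, \citet{tao} and \citet{wang}. For a mean, the optimal second-phase probability is proportional to the square root of conditional variance divided by cost, truncated at one. \citet{kluger} study two-phase designs whose probabilities are updated over several waves.

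Less is known beyond two phases. \citet{whittemore} consider sampling fractions for weighted estimators in stratified multistage studies. In the closely related problem of randomly truncating a simulation, \citet{rhee} and \citet{kahale} find optimal probabilities for many levels, but these may not depend on the observed history. \citet{prangle} allows such dependence and finds the optimal rule for one stopping decision. To our knowledge, the problem with both many phases and history dependence has remained unsolved. The difficulty is that each probability is an upper limit for all later ones, along every history that might follow. The square root rule therefore cannot be applied one phase at a time.

We solve this problem for the mean of an outcome in the nonparametric model. We give the optimal design and a formula for its precision. We also show that the formula is the exact local minimax risk over all sequential schemes, including those that learn from other participants or return to participants who were set aside. To optimize over monotone probabilities we use the index of \citet{gittins} and its running minimum. That device is the prevailing charge of \citet{weber}, and it underlies the representation theorem of \citet{bank}. We prove the version that we need.

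The solution has three practical implications. Subsampling helps if and only if some stopping rule explains a larger share of the variance than its share of the cost. A phase can be worth measuring on everyone even if it does not predict the outcome, because it may show where later measurements will be useful. Lastly, a participant should face a further random selection only when his or her index falls to a new low.

Section~\ref{sec:notation} sets out notation and assumptions. The optimal design and the formula are in Section~\ref{sec:best}. Section~\ref{sec:seq} treats sequential schemes and unknown distributions. We work through an example in Section~\ref{sec:example} and discuss limitations in Section~\ref{sec:discussion}. Proofs are in the Supplementary Material.

\section{Notation and Assumptions}\label{sec:notation}

A fully measured participant contributes $Z=(Z_1,\dots,Z_K)$, where the Euclidean vector $Z_k$ is measured in phase $k$. Let $\F_k=\sigma(Z_1,\dots,Z_k)$, with $\F_0$ trivial. We call a sequence $(u_k)$ \emph{predictable} if each $u_k$ is $\F_{k-1}$-measurable. The outcome $Y$ is a known function of $Z$, and the goal is to estimate $\theta=E(Y)$.

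\begin{assumption}\label{a:iid}
Participants are independent draws from a distribution $P$, and $0<\sigma^2=\var(Y)<\infty$.
\end{assumption}

\begin{assumption}\label{a:cost}
Phase $k$ costs $c_k$, a known function of $Z_1,\dots,Z_{k-1}$ with $0<c_{\min}\le c_k\le c_{\max}<\infty$. The constant $c_1$ includes recruitment.
\end{assumption}

Define
\[
\mu_k=E(Y\mid\F_k),\qquad D_k=\mu_k-\mu_{k-1},\qquad v_k=E(D_k^2\mid\F_{k-1}).
\]
Thus $v_k$ is the variance that phase $k$ is expected to explain, given the history. The $D_k$ are uncorrelated, so $\sigma^2=E\sum_kv_k$.

A \emph{design} is a predictable sequence $1=\pi_1\ge\pi_2\ge\dots\ge\pi_K\ge0$. A participant who has completed phase $k-1$ continues with probability $\pi_k/\pi_{k-1}$. Equivalently, phase $k$ is measured when $\delta_k=\ind(U\le\pi_k)$ equals one, where $U$ is an independent uniform variable. Let
\[
C(\pi)=E\sum_kc_k\pi_k,\qquad V(\pi)=E\sum_k\frac{v_k}{\pi_k},
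\]
with $0/0=0$. The first quantity is the expected cost per participant. To interpret the second, take square integrable working regressions $m_k(Z_1,\dots,Z_k)$ with $m_K=Y$. The augmented inverse probability weighted estimator is the sample mean of
\[
T(\pi,m)=m_1+\sum_{k\ge2}\frac{\delta_k}{\pi_k}(m_k-m_{k-1}).
\]

\begin{lemma}\label{lem:var}
If $V(\pi)<\infty$, then $E\{T(\pi,\mu)\mid Z\}=Y$ and $\var\{T(\pi,\mu)\}=V(\pi)$. If $\pi_K>0$, then for any $m$ we have $E\{T(\pi,m)\mid Z\}=Y$ and
\begin{equation}\label{eq:work}
\var\{T(\pi,m)\}=\sigma^2+E\sum_{k\ge2}\Big(\frac1{\pi_k}-\frac1{\pi_{k-1}}\Big)(Y-m_{k-1})^2\ \ge\ V(\pi).
\end{equation}
\end{lemma}

Lemma~\ref{lem:var} is known, and $V(\pi)$ is the semiparametric variance bound for a fixed design \citep{rrz}. \citet{qian} give this decomposition for three phases with constant probabilities and express it through $R$-squared quantities.

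A budget $B$ pays on average for $B/C(\pi)$ participants, which gives variance $C(\pi)V(\pi)/B$. We therefore minimize $C(\pi)V(\pi)$.

\section{Best Possible Precision for a Given Budget}\label{sec:best}

\subsection{Optimal Design and Formula for Its Precision}

For $\lambda\ge0$, set $J_{K+1}(\lambda)=0$ and
\begin{equation}\label{eq:J}
J_k(\lambda)=v_k-\lambda c_k+E\{J_{k+1}(\lambda)^+\mid\F_{k-1}\},
\end{equation}
where $x^+=\max(x,0)$ and expectations use regular conditional distributions. By backward induction, for almost every history $J_k$ is finite, convex, continuous and strictly decreasing to $-\infty$, with $J_k(0)\ge0$. Its unique root $\Gamma_k\ge0$ is the \emph{index} of phase $k$. The sequence $(\Gamma_k)$ is predictable, and $\Gamma_1>0$ since $J_1(0)=\sigma^2$.

Equation \eqref{eq:J} is the backward induction for a stopping problem with reward $v_k$ and charge $\lambda c_k$. So $\Gamma_k$ is the largest ratio of expected explained variance to expected cost that can be obtained by measuring phase $k$ and then continuing for as long as seems worthwhile.

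Our formula is stated in terms of prediction. A \emph{stopping rule} is defined like a design, except that it may measure nothing: it is a predictable sequence $1\ge p_1\ge\dots\ge p_K\ge0$. Let $N=\sum_k\ind(U\le p_k)$ be the last phase measured, and predict $Y$ by $\mu_N$. Define
\[
R^2(t)=\sup\Big\{1-\frac{E(Y-\mu_N)^2}{\sigma^2}:\ E\sum_{k\le N}c_k\le t\Big\}.
\]
This is the largest proportion of variance that can be explained at expected cost $t$.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{a:iid} and \ref{a:cost} hold. Let $G_k=\min_{j\le k}\Gamma_j$ and $\Lambda=E\sum_kc_kG_k^{1/2}$.
\begin{enumerate}
\item[(i)] The minimum of $C(\pi)V(\pi)$ over all designs is $\Lambda^2$. Up to null sets, the unique minimizer is
\begin{equation}\label{eq:opt}
\pi_k^*=(G_k/\Gamma_1)^{1/2}.
\end{equation}
\item[(ii)] The function $R^2$ is concave, and
\begin{equation}\label{eq:formula}
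\Lambda=\sigma\int_0^\infty\Big\{\frac{dR^2(t)}{dt}\Big\}^{1/2}dt.
\end{equation}
\end{enumerate}
\end{theorem}

Under \eqref{eq:opt}, a participant moves on to phase $k$ with probability $\min\{1,(\Gamma_k/G_{k-1})^{1/2}\}$. When $K=2$ we have $\Gamma_2=v_2/c_2$, and we recover the classical rule.

The theorem also reduces the computation. Suppose $(Z_k)$ is a Markov chain with $S$ states, $Y$ depends only on $Z_K$, and $c_k$ only on $Z_{k-1}$. A general design has on the order of $S^{K-1}$ free probabilities. The index depends only on the phase and the current state, so at most $KS$ numbers describe the optimum.

\subsection{Impact of the Shape of the $R$-squared Curve}

Let $C_{\rm full}=E\sum_kc_k$. Measuring everything on everyone gives $CV=\sigma^2C_{\rm full}$. Since $R^2(C_{\rm full})=1$, the Cauchy--Schwarz inequality applied to \eqref{eq:formula} shows that this is optimal if and only if $R^2(t)=t/C_{\rm full}$ on $[0,C_{\rm full}]$.

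For $0<q<1$ and $r=R^2(qC_{\rm full})$, applying the same inequality on each side of $qC_{\rm full}$ gives
\[
\frac{\Lambda^2}{\sigma^2C_{\rm full}}\le\Big\{\sqrt{qr}+\sqrt{(1-q)(1-r)}\Big\}^2 .
\]
The right side is the familiar variance ratio for double sampling with one surrogate. For example, if some stopping rule explains 90\% of the variance at 10\% of the cost, the optimal design cuts the required budget by at least 64\%. Any further curvature in $R^2$ increases the saving.

\subsection{Impact of a Fixed Cohort Size}

Often the cohort has already been recruited, so that the constraint is on $C(\pi)$ itself. The same indices solve this problem. For $\lambda>0$, let
\[
G_k^\lambda=\min(\lambda,\Gamma_2,\dots,\Gamma_k),\qquad\pi_k^\lambda=(G_k^\lambda/\lambda)^{1/2},
\]
with $G_1^\lambda=\lambda$.

\begin{theorem}\label{thm:cohort}
Suppose Assumptions \ref{a:iid} and \ref{a:cost} hold. Every design with $C(\pi)\le C(\pi^\lambda)$ has $V(\pi)\ge V(\pi^\lambda)$. As $\lambda$ varies, $C(\pi^\lambda)$ takes every value strictly between $c_1$ and $C_0=E\sum_kc_k\ind(G_k>0)$. At cost $C_0$, the full data variance $\sigma^2$ is attained.
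\end{theorem}

The probabilities $\pi^\lambda$ increase as $\lambda$ decreases. If more funds become available, one can keep each participant's $U$ and lower $\lambda$. The enlarged sample is optimal for the new budget and contains every measurement already taken.

\subsection{Several Outcomes or Infinitely Many Phases}

For vector $Y$, let $\mathbf V(\pi)=E\sum_kD_kD_k^\top/\pi_k$. Call a design \emph{admissible} if $C(\pi)\mathbf V(\pi)$ is finite and no design gives a different matrix that is smaller in the positive semidefinite order.

\begin{corollary}\label{cor:vector}
Suppose Assumption \ref{a:cost} holds and $Y$ has a finite, nonsingular covariance matrix. Every admissible design has the form \eqref{eq:opt}, computed with $v_k=E(D_k^\top WD_k\mid\F_{k-1})$ for some nonzero positive semidefinite matrix $W$.
\end{corollary}

Optimizing a criterion such as the determinant thus reduces to a search over $W$. The next result concerns randomly truncated simulations, where there is no last phase.

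\begin{corollary}\label{cor:infinite}
Let $K=\infty$. Suppose Assumption \ref{a:iid} holds, and each $c_k$ is bounded and at least $c_{\min}$. A design with $C(\pi)<\infty$ and $V(\pi)<\infty$ exists if and only if the integral in \eqref{eq:formula} is finite. In that case the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\section{Sequential Schemes and Unknown Distributions}\label{sec:seq}

\subsection{Lower Bound for All Schemes and Estimators}

We return to finite $K$ and scalar $Y$. At each step, a \emph{sequential scheme} does one of three things. It recruits a participant and measures $Z_1$, or it measures the next phase of any participant already recruited, or it stops and reports an estimate $\widehat\theta$. Its choices may depend on all data so far and on independent random numbers. We require the number of steps to have a finite bound, which can be arbitrarily large.

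Write $\theta(Q)=E_Q(Y)$, and let $\mathcal P(B,h)$ be the set of distributions $Q$ with $|dQ/dP-1|\le hB^{-1/2}$.

\begin{theorem}\label{thm:lower}
Suppose Assumptions \ref{a:iid} and \ref{a:cost} hold.
\begin{enumerate}
\item[(i)] If a scheme has expected cost at most $B$ under $P$ and is unbiased under every $Q$ with $|dQ/dP-1|\le1/2$, then $\var_P(\widehat\theta)\ge\Lambda^2/B$. Equality is attained when $B/C(\pi^*)$ is an integer.
\item[(ii)] With the infimum taken over all schemes whose expected cost is at most $B$ throughout $\mathcal P(B,h)$,
\[
\lim_{h\to\infty}\liminf_{B\to\infty}\ \inf\ \sup_{Q\in\mathcal P(B,h)}B\,E_Q\{\widehat\theta-\theta(Q)\}^2\ \ge\ \Lambda^2 .
\]
\end{enumerate}
\end{theorem}

The proof perturbs $P$ in the direction $\sum_kD_k/G_k^{1/2}$. In that direction, no scheme collects more than one unit of Fisher information per unit of cost. \citet{armstrong} uses a perturbation with a similar property for adaptive treatment assignment. In our setting, single measurements can be far more informative than this, and the bound holds only after counting the cost of reaching them.

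\subsection{Procedure that Attains the Bound}

Call a function \emph{simple} if it is a finite rational linear combination of indicators of rectangles with rational or infinite endpoints. A \emph{candidate} is a pair $(\pi,m)$ in which $\pi$ is a design with $\pi_K>0$, and $\pi_2,\dots,\pi_K,m_1,\dots,m_{K-1}$ are simple. Fix an enumeration of the candidates, starting with $\pi_k=1$ for all $k$ and $m_k=0$ for $k<K$. Put $\ell=\log B$ and $\bar c=Kc_{\max}$. For large $B$, the procedure is as follows.

\begin{enumerate}
\item Measure all phases on a pilot sample of $n_0=\lfloor B^{1/2}\rfloor$ participants.
\item Among the first $\lfloor\ell\rfloor$ candidates, retain those with $\pi_K\ge1/\ell$ and $|m_k|\le\ell$ for $k<K$. For each, compute $\widehat C$ and $\widehat V$ by evaluating $C(\pi)$ and the variance formula in \eqref{eq:work} at the empirical distribution of the pilot. Select a candidate that minimizes $\widehat C\widehat V$.
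\item Apply the selected design to $n=\lfloor(B-n_0\bar c)/(\widehat C+B^{-1/8})\rfloor$ new participants, and report their average of $T(\pi,m)$. If a measurement would take the total cost above $B$, stop and report the pilot mean of $Y$ instead.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Suppose Assumptions \ref{a:iid} and \ref{a:cost} hold and $E|Y|^{2+\kappa}<\infty$ for some $\kappa>0$. The procedure never spends more than $B$, and for every $h$,
\[
\limsup_{B\to\infty}\ \sup_{Q\in\mathcal P(B,h)}B\,E_Q\{\widehat\theta-\theta(Q)\}^2\ \le\ \Lambda^2 .
\]
\end{theorem}

The procedure depends on neither $P$ nor $\kappa$. Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} identify $\Lambda^2$ as the exact local asymptotic minimax risk.

\section{Applying the Formula to a Three-Phase Study}\label{sec:example}

Let $L\ge2$, and take costs $c_1=c_2=1$ and $c_3=L^2$. Phase 1 places a participant in stratum I with probability $1/L$, and otherwise in stratum II. In stratum I, phase 2 is uninformative and $Y=\pm1$. In stratum II, phase 2 raises a flag with probability $1/L^2$; flagged participants have $Y=\pm L$ and the rest have $Y=0$. The signs are fair and are seen only in phase 3. Thus $\sigma^2=1$ and $v_1=v_2=0$.

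Solving \eqref{eq:J} in stratum I gives $\Gamma_3=1/L^2$ and $\Gamma_2=1/(1+L^2)$. In stratum II, $\Gamma_3$ is 1 with a flag and 0 without, and $\Gamma_2=1/2$. Finally, $\Gamma_1=(L-1)/(3L-2)$. The optimal design takes all of stratum II to phase 2, and takes those who are flagged to phase 3. It subsamples stratum I once, before phase 2. By Theorem~\ref{thm:main},
\[
\Lambda=\frac{\sqrt{(L-1)(3L-2)}+\sqrt{1+L^2}}{L}\ \le\ 1+\sqrt3 .
\]

We compare this with three alternatives. The first uses constant probabilities, for which $CV=(1+\pi_2+L^2\pi_3)/\pi_3\ge L^2+2$. The other two extend the two-phase rule by setting $\pi_k=\min(1,as_2,\dots,as_k)$, with one constant $a$ chosen optimally. The \emph{next-phase rule} takes $s_k^2=v_k/c_k$. It has $\pi_2=0$ and hence $V=\infty$. The \emph{remaining-variance rule} takes $s_k^2=\var(Y\mid\F_{k-1})/\sum_{j\ge k}c_j$. It gives both strata the same $\pi_2$, and $CV=1/\pi_2+L+2-1/L$.

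\begin{table}[ht]
\caption{Smallest value of $C(\pi)V(\pi)$ for each type of design. The budget needed for a given precision is proportional to this value.}\label{tab:example}
\begin{center}
\begin{tabular}{llrr}
\hline
Design & General $L$ & $L=10$ & $L=100$\\
\hline
Index rule \eqref{eq:opt} & $\Lambda^2<7.5$ & 6.72 & 7.39\\
Remaining-variance rule & $L+3-1/L$ & 12.90 & 102.99\\
Constant probabilities & $L^2+2$ & 102 & 10{,}002\\
Next-phase rule & $\infty$ & $\infty$ & $\infty$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:example} shows that each alternative can lose an arbitrarily large factor. After phase 1, the two strata have the same remaining variance and the same cost of completion. They differ only in the value of being able to stop after phase 2, which is what the index measures.

\section{Discussion}\label{sec:discussion}

We assumed that the order of measurement is fixed and that phases cannot be skipped. Without this restriction, a smaller variance may be possible. We also assumed that all missingness is by design, so our results do not cover dropout.

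Theorems~\ref{thm:main} and~\ref{thm:cohort} apply to any smooth parameter in the nonparametric model, upon replacing $Y$ by its influence function. We have proved Theorems~\ref{thm:lower} and~\ref{thm:upper} only for means. Under a restricted model, such as the regression models of \citet{tao}, the efficient estimator is different and so is the optimal design.

The procedure in Section~\ref{sec:seq} shows that the bound is attainable without smoothness assumptions, but it may converge slowly. In practice one would fit a working model to pilot data and solve \eqref{eq:J} under that model. By Lemma~\ref{lem:var}, a wrong model affects precision and does not cause bias, provided the probabilities are kept positive. How large the pilot should be is an open problem.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\section*{Supplementary Material}

Section~\ref{app:proofs} contains the proofs of the results in the main text. They use two auxiliary lemmas, which are stated where first needed and proved in Section~\ref{app:aux}.

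\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:var}}

If $V(\pi)<\infty$, then $D_k=0$ almost surely on $\{\pi_k=0\}$. Hence $T(\pi,\mu)=\theta+\sum_k\delta_kD_k/\pi_k$ has conditional mean $Y$ given $Z$. The summands are martingale differences for $\sigma(U,Z_1,\dots,Z_k)$ with variances $E(v_k/\pi_k)$. This proves the first claim.

If $\pi_K>0$, summation by parts gives
\[
T(\pi,m)-Y=\sum_{k\ge2}\Big(\frac{\delta_k}{\pi_k}-\frac{\delta_{k-1}}{\pi_{k-1}}\Big)(Y-m_{k-1}).
\]
Given $Z$, the sequence $\delta_k/\pi_k$ is a martingale with second moments $1/\pi_k$. This yields the conditional mean and the equality in \eqref{eq:work}. The weight on the $k$th term there is nonnegative and $\F_{k-1}$-measurable. So the variance is smallest at $m=\mu$, where $E\{(Y-\mu_{k-1})^2\mid\F_{k-1}\}=E(\sum_{j\ge k}v_j\mid\F_{k-1})$ shows that it equals $V(\pi)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:cohort}}

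\begin{lemma}\label{lem:key}
Let $\lambda>0$, let $p$ be a stopping rule, and let $\phi:[0,\lambda]\to[0,\infty)$ be measurable. Then
\[
E\sum_kp_k\,\phi(G_k^\lambda)\,v_k\ \le\ E\sum_kp_k\,\phi(G_k^\lambda)\,G_k^\lambda c_k+p_1\phi(\lambda)J_1(\lambda).
\]
Equality holds if $p_k=1$ for all $k$.
\end{lemma}

We apply the lemma three times. Taking $p\equiv1$ and $\phi(x)=\ind(x=0)$ shows that $v_k=0$ almost surely on $\{G_k^\lambda=0\}$. Taking $p\equiv1$ and $\phi(x)=(\lambda/x)^{1/2}\ind(x>0)$ gives
\begin{equation}\label{eq:balance}
V(\pi^\lambda)=\lambda C(\pi^\lambda)+J_1(\lambda).
\end{equation}
Taking $p=\pi$ and $\phi(x)=(\lambda/x)\ind(x>0)$ gives, for every design $\pi$,
\begin{equation}\label{eq:dual}
E\sum_k\frac{\pi_kv_k}{(\pi_k^\lambda)^2}\le\lambda C(\pi)+J_1(\lambda).
\end{equation}
If $V(\pi)<\infty$, the Cauchy--Schwarz inequality and \eqref{eq:dual} imply
\begin{equation}\label{eq:master}
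V(\pi^\lambda)^2\le\Big(E\sum_k\frac{v_k}{\pi_k}\Big)\Big(E\sum_k\frac{\pi_kv_k}{(\pi_k^\lambda)^2}\Big)\le V(\pi)\{\lambda C(\pi)+J_1(\lambda)\}.
\end{equation}

If $C(\pi)\le C(\pi^\lambda)$, then \eqref{eq:balance} bounds the term in braces by $V(\pi^\lambda)$, so $V(\pi)\ge V(\pi^\lambda)$. By dominated convergence, $C(\pi^\lambda)$ is continuous in $\lambda$, tends to $c_1$ as $\lambda\to\infty$, and tends to $C_0$ as $\lambda\to0$. The design $\pi_k=\ind(G_k>0)$ has cost $C_0$ and variance $\sigma^2$. This proves Theorem~\ref{thm:cohort}.

Now let $\lambda=\Gamma_1$, so that $J_1(\lambda)=0$, $G^\lambda=G$ and $\pi^\lambda=\pi^*$. Then $C(\pi^*)=\Lambda/\Gamma_1^{1/2}$, and $V(\pi^*)=\Gamma_1^{1/2}\Lambda$ by \eqref{eq:balance}. Their product is $\Lambda^2$, and \eqref{eq:master} becomes $\Lambda^2\le C(\pi)V(\pi)$.

For uniqueness, extend $C$ and $V$ to positive multiples of designs by the same formulas. The product $CV$ is unchanged by such scaling. If $\pi$ is optimal, equality in the Cauchy--Schwarz step gives a constant $a>0$ with $a\pi_k=\pi_k^*$ on $\{v_k>0\}$ for every $k$. Let $\rho_k=\min(a\pi_k,\pi_k^*)$, which is a positive multiple of a design. Then $V(\rho)=V(a\pi)=V(\pi^*)$, so optimality gives $C(\rho)\ge C(a\pi)=C(\pi^*)$. Since costs are positive, $\rho=a\pi=\pi^*$ almost surely. Taking $k=1$ gives $a=1$. \qed

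\subsection{Proof of Theorem \ref{thm:main}(ii)}

The terms of $Y-\mu_N=\sum_k\ind(U>p_k)D_k$ are uncorrelated. Therefore
\[
\sigma^2R^2(t)=\sup\Big\{E\sum_kp_kv_k:\ E\sum_kp_kc_k\le t\Big\}.
\]
Define a measure on $[0,\infty)$ by $\nu(A)=E\sum_kc_k\ind(G_k\in A)$, and let $g(t)=\inf\{x\ge0:\nu((x,\infty))\le t\}$. The function $g$ is nonincreasing. For measurable $\psi\ge0$ with $\psi(0)=0$,
\begin{equation}\label{eq:rearr}
\int_0^\infty\psi\{g(u)\}\,du=E\sum_kc_k\psi(G_k).
\end{equation}

Fix $t>0$ and put $x=g(t)$. Apply Lemma~\ref{lem:key} with $\lambda=\Gamma_1$ and $\phi\equiv1$. For any stopping rule of cost at most $t$,
\[
E\sum_kp_kv_k\le E\sum_kp_kc_kG_k\le E\sum_kc_k(G_k-x)^++xt=\int_0^tg(u)\,du.
\]
For the reverse inequality, let $\phi(y)=\ind(y>x)+a\ind(y=x)$. If $x>0$, choose $a\in[0,1]$ so that $\int\phi\,d\nu=t$; this is possible because $\nu((x,\infty))\le t\le\nu([x,\infty))$. If $x=0$, take $a=0$. Then $p_k=\phi(G_k)$ is a stopping rule of cost at most $t$. The equality case of Lemma~\ref{lem:key} gives
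\[
E\sum_k\phi(G_k)v_k=E\sum_k\phi(G_k)G_kc_k=\int_0^tg(u)\,du.
\]
Hence $\sigma^2R^2(t)=\int_0^tg(u)\,du$, which is concave. Taking $\psi(y)=y^{1/2}$ in \eqref{eq:rearr} gives \eqref{eq:formula}. \qed

\subsection{Proof of Corollary \ref{cor:vector}}

Let $\mathcal S$ be the set of symmetric matrices that dominate some finite $C(\pi)\mathbf V(\pi)$. The normalized designs $\rho=\pi/C(\pi)$ form a convex set, and $C(\pi)\mathbf V(\pi)=\mathbf V(\rho)$. Since $x\mapsto1/x$ is convex, so is $\mathcal S$.

The matrix of an admissible design $\pi$ is not interior to $\mathcal S$. It therefore minimizes $\mathrm{tr}(WS)$ over $S\in\mathcal S$ for some symmetric $W\ne0$. Because $\mathcal S$ is closed under adding positive semidefinite matrices, $W$ is positive semidefinite.

The proof of Theorem~\ref{thm:main}(i) uses only that $(v_k)$ is predictable and nonnegative with $0<E\sum_kv_k<\infty$. So it applies to $v_k=E(D_k^\top WD_k\mid\F_{k-1})$. Let $\pi^*$ be the resulting optimum. The designs $(1-\epsilon)\pi^*+\epsilon$ have finite $\mathbf V$, and their criterion values tend to that of $\pi^*$ as $\epsilon\to0$. Thus $\pi$ is optimal for this criterion among all designs, and $\pi=\pi^*$ by uniqueness. \qed

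\subsection{Proof of Corollary \ref{cor:infinite}}

Define $J_k(\lambda)$ as the increasing limit of its finite-horizon versions. It lies between $v_k-\lambda c_k$ and $J_k(0)=E(\sum_{j\ge k}v_j\mid\F_{k-1})$, and it satisfies \eqref{eq:J} by monotone convergence. It is convex and lower semicontinuous, and $J_k(\lambda)+\lambda c_k$ is nonincreasing. Hence it is continuous on $[0,\infty)$ and has a unique root.

In the proof of Lemma~\ref{lem:key}, summing only up to $k=n$ adds the term $-E(u_nM_{n+1})$ to the right side of \eqref{eq:parts}. For bounded $\phi$ this term tends to zero, because $0\le E(M_{n+1})\le E\sum_{j>n}v_j$. So the lemma holds for $K=\infty$.

The proof of Theorem~\ref{thm:main} now gives \eqref{eq:formula}, $C(\pi^*)=\Lambda/\Gamma_1^{1/2}$, $V(\pi^*)=\Gamma_1^{1/2}\Lambda$ and $C(\pi)V(\pi)\ge\Lambda^2$, with $\Lambda=\infty$ allowed. It also gives uniqueness when $\Lambda<\infty$. \qed

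\subsection{Proof of Theorem \ref{thm:lower}}

\begin{lemma}\label{lem:info}
For each $\epsilon>0$ there are bounded, $\F_k$-measurable variables $s_k$ with $E(s_k\mid\F_{k-1})=0$ and $E\sum_kD_ks_k\ge\Lambda-\epsilon$, and a number $t_0>0$, with the following property. For $|t|\le t_0$, define $P_t$ by $dP_t/dP=\prod_k(1+ts_k)$. For every sequential scheme, the Fisher information about $t$ in its data satisfies
\[
I(t)\le(1+2\epsilon)\,E_{P_t}(\text{total cost}).
\]
\end{lemma}

Fix $0<\epsilon<\Lambda$ and let $\theta_t=\theta(P_t)$. This is a polynomial in $t$ with $\theta_0'=E\sum_kD_ks_k\ge\Lambda-\epsilon$. The likelihood ratio of a scheme's data is the product of the factors $1+ts_k$ over the measurements taken. It is a polynomial in $t$ with bounded degree and bounded coefficients, and it is bounded away from zero for small $t$. The usual regularity conditions therefore hold.

For (i), the Cram\'er--Rao inequality gives $\var_P(\widehat\theta)\ge(\Lambda-\epsilon)^2/\{(1+2\epsilon)B\}$, and we let $\epsilon\to0$. For equality, average $T(\pi^*,\mu)$ over $B/C(\pi^*)$ participants. By Lemma~\ref{lem:var}, this has variance $\Lambda^2/B$ under $P$ and is unbiased under every $Q$ with bounded $dQ/dP$.

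For (ii) we use the van Trees inequality \citep{gill}. It states that if $q$ is an absolutely continuous density on $[-a,a]$ that vanishes at the endpoints, then
\[
\int E_{P_t}(\widehat\theta-\theta_t)^2q(t)\,dt\ \ge\ \frac{\{\int\theta_t'\,q(t)\,dt\}^2}{\int I(t)q(t)\,dt+\int q'(t)^2/q(t)\,dt}.
\]
Take $q(t)\propto(a^2-t^2)^2$, for which the last integral is $10/a^2$. There is a constant $A$ with $|dP_t/dP-1|\le A|t|$ for $|t|\le t_0$. Let $a=h/(AB^{1/2})$. For large $B$, we have $P_t\in\mathcal P(B,h)$ whenever $|t|\le a$. So the $\liminf$ in (ii) is at least
\[
\frac{(\Lambda-\epsilon)^2}{1+2\epsilon+10A^2/h^2}.
\]
Let $h\to\infty$ and then $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Let $C_j(Q)$ and $V_j(Q)$ be the expected cost and the variance of $T$ for candidate $j$ under $Q$. All limits below are uniform over $Q\in\mathcal P(B,h)$.

\emph{Step 1: $\inf_jC_j(P)V_j(P)\le\Lambda^2$.} For rational $\eta\in(0,1)$, the design $\max(\pi^*,\eta)$ has variance at most $V(\pi^*)$ and cost at most $C(\pi^*)+\eta\bar c$. Approximate its components in probability by simple functions with values in $[\eta,1]$, and take running minima to restore monotonicity. Approximate each $\mu_k$, $k<K$, in $L^2(P)$ by simple functions. The weights in \eqref{eq:work} are bounded by $1/\eta$, so the costs and variances converge. Now let $\eta\to0$.

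\emph{Step 2: accuracy of the pilot.} Let $r=1+\min(\kappa,2)/2$. For large $B$, $E_Q|Y|^{2r}$ is bounded. For a retained candidate, the sum inside the expectation in \eqref{eq:work} lies between $0$ and $2\ell(Y^2+\ell^2)$. Hence $V_j(Q)=O(\ell^3)$.

The inequality of \citet{vbe} states that $E|\sum_iX_i|^r\le2\sum_iE|X_i|^r$ for independent centered variables and $1\le r\le2$. Applying it to each pilot average, and summing over at most $\ell$ retained candidates, gives
\[
E_Q\max_j|\widehat V_j-V_j(Q)|=O\big(\ell^4n_0^{-(r-1)/r}\big)=o(1).
\]
Let $\hat\jmath$ be the selected candidate, and fix any candidate $j_0$. It is retained for all large $B$, and then $\widehat C_{\hat\jmath}\widehat V_{\hat\jmath}\le\widehat C_{j_0}\widehat V_{j_0}$. Also $\widehat C_j\le\bar c$ for all $j$, and $\widehat C_{j_0}$ and $\widehat V_{j_0}$ converge in mean to $C_{j_0}(P)$ and $V_{j_0}(P)$. Therefore
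\begin{equation}\label{eq:select}
E_Q\{(\widehat C_{\hat\jmath}+B^{-1/8})V_{\hat\jmath}(Q)\}\le E_Q(\widehat C_{j_0}\widehat V_{j_0})+o(1)=C_{j_0}(P)V_{j_0}(P)+o(1).
\end{equation}

\emph{Step 3: the main sample.} Let $\bar T$ be the average that would be reported if sampling were never interrupted. Given the pilot, it is unbiased with variance $V_{\hat\jmath}(Q)/n$. Since $B/n\le\{1+o(1)\}(\widehat C_{\hat\jmath}+B^{-1/8})$, Step 1 and \eqref{eq:select} give
\[
\limsup_{B\to\infty}\ \sup_QB\,E_Q\{\bar T-\theta(Q)\}^2\le\Lambda^2 .
\]

An interruption requires the average cost in the main sample to exceed $\widehat C_{\hat\jmath}+B^{-1/8}$. Then either some retained candidate has $\widehat C_j<C_j(Q)-B^{-1/8}/2$, or the main sample's average cost exceeds $C_{\hat\jmath}(Q)+B^{-1/8}/2$. Costs per participant lie in $[0,\bar c]$, and $n\ge n_0$ for large $B$. By Hoeffding's inequality, an interruption has probability at most
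\[
(\ell+1)\exp\{-n_0B^{-1/4}/(2\bar c^2)\},
\]
which decays faster than any power of $B$. The pilot mean has bounded $2r$th moment. By H\"older's inequality, interruptions add $o(1/B)$ to the mean squared error. \qed

\section{Proof of Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:key}}

Write $G_k$ for $G_k^\lambda$. Let $M_k=J_k(G_k)$ for $k\le K$, and let $M_{K+1}=0$. These variables are predictable and integrable. For $2\le k\le K$ there are two cases:
\begin{itemize}
\item If $\Gamma_k\ge G_{k-1}$, then $G_k=G_{k-1}$ and $M_k=J_k(G_{k-1})\ge0$.
\item If $\Gamma_k<G_{k-1}$, then $G_k=\Gamma_k$, $M_k=0$ and $J_k(G_{k-1})<0$.
\end{itemize}
In both cases $M_k=J_k(G_{k-1})^+$, and $M_k>0$ implies $G_k=G_{k-1}$. Since $G_k$ is $\F_{k-1}$-measurable, we may substitute it for $\lambda$ in \eqref{eq:J}. This gives
\[
v_k-G_kc_k=M_k-E(M_{k+1}\mid\F_{k-1}),\qquad1\le k\le K.
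\]
Suppose first that $\phi$ is bounded, and let $u_k=p_k\phi(G_k)$. Multiplying by $u_k$, taking expectations and summing by parts yields
\begin{equation}\label{eq:parts}
E\sum_ku_k(v_k-G_kc_k)=u_1J_1(\lambda)+E\sum_{k\ge2}(u_k-u_{k-1})M_k.
\end{equation}
On $\{M_k>0\}$ we have $u_k-u_{k-1}=(p_k-p_{k-1})\phi(G_k)$. So the last sum is nonpositive, and it is zero when $p\equiv1$. For unbounded $\phi$, apply this to $\min(\phi,n)$ and use monotone convergence. \qed

\subsection{Proof of Lemma \ref{lem:info}}

Let $s_k^*=D_kG_k^{-1/2}\ind(G_k>0)$ and $w_k^*=E\{(s_k^*)^2\mid\F_{k-1}\}=v_k/G_k$. Equations \eqref{eq:balance} and \eqref{eq:dual} with $\lambda=\Gamma_1$ give
\begin{equation}\label{eq:ideal}
E\sum_kD_ks_k^*=\Lambda,\qquad E\sum_k\pi_kw_k^*\le C(\pi)\quad\text{for every design }\pi.
\end{equation}
Taking $\pi\equiv1$ shows that $s_k^*\in L^2(P)$. Obtain $s_k$ by truncating $s_k^*$ at a large constant and subtracting the conditional mean given $\F_{k-1}$. Let $w_k=E(s_k^2\mid\F_{k-1})$. As the constant grows, $s_k\to s_k^*$ in $L^2$ and $w_k\to w_k^*$ in $L^1$. Choose it so that
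\begin{equation}\label{eq:approx}
E\sum_kD_ks_k\ge\Lambda-\epsilon,\qquad E\sum_k|w_k-w_k^*|\le\epsilon c_1 .
\end{equation}
Let $b$ be a bound on all $|s_k|$.

Define $H_{K+1}=0$ and
\begin{equation}\label{eq:H}
H_k=w_k-(1+\epsilon)c_k+E(H_{k+1}^+\mid\F_{k-1}),
\end{equation}
so that $H_k^+\le Kb^2$. The design $\pi_k=\prod_{2\le j\le k}\ind(H_j>0)$ satisfies $\pi_kH_k=\pi_{k-1}H_k^+$ for $k\ge2$. Multiply \eqref{eq:H} by $\pi_k$, sum, and use \eqref{eq:ideal} and \eqref{eq:approx}. We obtain
\[
H_1=E\sum_k\pi_k\{w_k-(1+\epsilon)c_k\}\le\epsilon c_1-\epsilon C(\pi)\le0 .
\]

Let $|t|\le1/(2b)$. Under $P_t$, the conditional law of $Z_k$ given $\F_{k-1}$ has density $1+ts_k$ with respect to its conditional law under $P$. So \eqref{eq:H} implies
\begin{equation}\label{eq:step}
w_k\le(1+\epsilon)c_k+H_k^+-E_{P_t}(H_{k+1}^+\mid\F_{k-1})+|t|Kb^3 .
\end{equation}

Now consider a sequential scheme, and write $\sum'$ for a sum over the measurements that it takes. Participants are independent. Hence, given everything the scheme has seen, a measurement of phase $k$ follows the conditional law of $Z_k$ given that participant's own history. The number of steps is bounded, so on summing \eqref{eq:step} and taking expectations we may replace $E_{P_t}(H_{k+1}^+\mid\F_{k-1})$ by $H_{k+1}^+$. For a participant whose last measured phase is $j$, the terms $H_k^+-H_{k+1}^+$ add up to $H_1^+-H_{j+1}^+\le0$. Every measurement costs at least $c_{\min}$, and it follows that
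\[
E_{P_t}{\sum}'w_k\le\Big(1+\epsilon+\frac{|t|Kb^3}{c_{\min}}\Big)E_{P_t}{\sum}'c_k .
\]

The scheme's decision rules do not involve $t$, so its score is $\sum's_k/(1+ts_k)$. This is a sum of martingale differences under $P_t$, with conditional variances
\[
E\{s_k^2/(1+ts_k)\mid\F_{k-1}\}\le w_k/(1-|t|b).
\]
Therefore
\[
I(t)\le\frac{1+\epsilon+|t|Kb^3/c_{\min}}{1-|t|b}\,E_{P_t}(\text{total cost}).
\]
The fraction is at most $1+2\epsilon$ for $|t|\le t_0$, where $t_0>0$ does not depend on the scheme. \qed

\end{document}
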